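\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\punct}{\mathbf{P}}
\newcommand{\CQ}[1]{R\langle\langle #1\rangle\rangle}
\newcommand{\PQ}[1]{R\langle #1\rangle}

\begin{document}

\title[Flips and QP-mutations: a short proof]{Flips of tagged triangulations and mutations of quivers with potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, on a marked surface with non-empty boundary, every flip of a tagged triangulation induces a mutation of the associated quiver with potential. This contains the main theorem of Cerulli Irelli and Labardini-Fragoso and its corollary on Jacobian algebras. The proof works over any field and uses no earlier result on these potentials. One formula describes the potential of every triangulation, with or without self-folded triangles, and reduces the theorem to two local computations and one change of variables. The same formula gives a direct proof, without mutations, that the cyclic derivatives generate an admissible ideal of the non-completed path algebra.
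\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Labardini-Fragoso \cite{L1} attached a quiver with potential (QP) to every ideal triangulation of a marked surface and proved that flipping an arc mutates the QP. For surfaces with non-empty boundary, Cerulli Irelli and Labardini-Fragoso \cite{CL} extended the construction to tagged triangulations. Their main theorem \cite[Theorem 4.4]{CL} joins any two tagged triangulations by \emph{some} sequence of flips along which the QPs mutate. Using cluster categories, they deduce that every flip is compatible with mutation at the level of Jacobian algebras \cite[Corollary 4.9]{CL}. They also prove that these algebras need no completion \cite[Theorem 5.7]{CL}. The compatibility of \emph{every} flip at the level of QPs was obtained later in \cite{L4}, where closed surfaces are treated as well. Here we prove all of these statements, for surfaces with non-empty boundary, starting from the definitions.

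The proofs in \cite{CL} and \cite{L4} rest on the theorem for ideal flips \cite[Theorem 30]{L1}. That theorem is checked case by case, according to how the puzzle pieces near the flipped arc are glued, which of their vertices coincide, and which 2-cycles appear; see the account in \cite{Lsurvey}. To flip folded sides, \cite{L4} adds the Popping Theorem, which is proved for closed surfaces by a limit process and then passed to bordered surfaces by restriction. One can also identify a mutated potential through a uniqueness theorem, for non-degenerate potentials over $\mathbb C$ \cite{GLS} or for rigid potentials over algebraically closed fields of characteristic zero \cite{HZ}. This restricts the field, and it needs the non-degeneracy or rigidity that \cite{L1} derives from the same case analysis. We use none of these results.

The paper is arranged as follows. Sections \ref{sec:background} and \ref{sec:triangulations} state the general facts that we take from \cite{DWZ} and \cite{FST}. In Section \ref{sec:QP} we write the potential as a sum of one product for each triangle that is not self-folded and one for each puncture outside the self-folded triangles. The factors are sums of arrows, one sum for each corner, and self-folded triangles enter only through two diagonal elements $u$ and $v$. In this form a flip can be computed without knowing what surrounds the quadrilateral. The Popping Theorem becomes a single substitution once the triangle next to the self-folded one has a vertex on the boundary. Together these give the main result, Theorem \ref{thm:main}. In Section \ref{sec:admissibility} we prove admissibility for each triangulation directly, working inwards from the boundary. These two theorems are the input for the results of \cite{CL} on cluster monomials of surfaces, whose deduction we do not repeat.

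Several ideas are borrowed. The plan of combining ideal flips with a pop, and of carrying the pop along flips, is that of \cite{L4}. The description of tagged triangulations as signed triangulations modulo pops is used in \cite{BS}. The maps $f$ and $g$ below are Ladkani's \cite{Lad1}. Without self-folded triangles, our first local computation is essentially \cite[Proposition 2.16]{Lad2}, and our use of the Jacobian relations in Section \ref{sec:admissibility} is close to that in \cite[Section 3]{Lad1}, where the algebra is completed. Regarding two vertices as one vertex with a split idempotent is familiar from skewed-gentle algebras \cite{GP}. Qiu \cite[Appendix B]{Qiu} also sums 3-cycles over the two arcs of a self-folded triangle and treats flips of signed triangulations locally. What we add is the uniform computation with $u$ and $v$, the substitution \eqref{eq:pop}, and the argument of Section \ref{sec:admissibility}.

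\section{Algebraic background}\label{sec:background}

\subsection{Quivers with potentials}

Let $K$ be any field and $Q$ a finite quiver without loops. Let $R$ be the span of the vertex idempotents $e_i$, and let $\PQ Q\subseteq\CQ Q$ be the path algebra and its completion. We write paths \emph{from left to right}. Potentials are taken modulo the closure of the span of commutators, so cycles may be rotated and non-closed paths count as zero. The Jacobian algebra $\mathcal P(Q,W)$ is the quotient of $\CQ Q$ by the closure of the ideal generated by the cyclic derivatives $\partial_\alpha W$. When $W$ is finite, $J_0(W)$ denotes the ideal that they generate in $\PQ Q$.

A \emph{right-equivalence} is an isomorphism of complete path algebras that fixes $R$ and takes one potential to the other. We write $\cong$ for right-equivalent QPs. If the vertex $i$ lies on no 2-cycle, the \emph{premutation} $\widetilde\mu_i(Q,W)$ is formed as follows. Add an arrow $[\alpha\beta]$ for each path $\alpha\beta$ with middle vertex $i$, replace each arrow $\alpha$ incident to $i$ by an opposite arrow $\alpha^*$, and take the potential
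\[
[W]+\sum_{\alpha\beta}[\alpha\beta]\,\beta^*\alpha^*.
\]
Here $[W]$ is $W$ with each passage $\alpha\beta$ through $i$ replaced by $[\alpha\beta]$. We extend the symbols $[\ \ ]$ and $*$ additively to sums of arrows.

\begin{thm}[{\cite[Theorems 4.6, 5.2, 5.7 and Propositions 3.7, 5.1]{DWZ}}]\label{thm:DWZ}\
\begin{enumerate}
\item Every QP is right-equivalent to the direct sum of a trivial QP and a reduced one, its \emph{reduced part}, which is unique up to right-equivalence.
\item Suppose that $i$ lies on no 2-cycle of $Q$. Up to right-equivalence, the reduced part $\mu_i(Q,W)$ of $\widetilde\mu_i(Q,W)$ depends only on the reduced part of $(Q,W)$. On reduced QPs, $\mu_i$ is an involution up to right-equivalence.
\item Right-equivalent QPs have isomorphic Jacobian algebras.
\end{enumerate}
\end{thm}

\subsection{Elimination of 2-cycles}

Every reduction in this paper is of the following standard kind.

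\begin{lemma}\label{lem:elim}
Let $y_1,z_1,\dots,y_n,z_n$ be distinct arrows of $Q$ such that each $y_kz_k$ is a 2-cycle, and let $Q'$ be obtained by deleting them. Suppose that
\[
W=\sum_k\lambda_k\,y_k(z_k-h_k)+F(z_1,\dots,z_n),\qquad \lambda_k\in K^\times,
\]
where $h_k\in\PQ{Q'}$ is a combination of paths of positive length parallel to $z_k$, and $F$ is a finite potential involving no $y_k$. Then an automorphism of $\PQ Q$, which fixes $R$ and preserves the arrow ideal, takes $W$ to $\sum_k y_kz_k+F(h_1,\dots,h_n)$. In particular, $(Q,W)$ and $(Q',F(h_1,\dots,h_n))$ have the same reduced part.
\end{lemma}

\begin{proof}
Rescale $y_k$ so that $\lambda_k=1$, and substitute $z_k\mapsto z_k+h_k$. After rotating cycles, the result is $\sum y_kz_k+F(h)+\sum G_kz_k$, where the $G_k$ lie in the arrow ideal and involve no $y_l$. Now substitute $y_k\mapsto y_k-G_k$. Each of the two substitutions is inverted by changing the sign of the added term.
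\end{proof}

\section{Triangulations and their corners}\label{sec:triangulations}

\subsection{Flips and tags}

We use the terminology of \cite{FST}. Throughout, $(\Sigma,\mathbb M)$ is a connected oriented marked surface with non-empty boundary and set of punctures $\punct$. As in \cite{CL}, it is not an unpunctured monogon, digon or triangle, nor a once-punctured monogon or digon.

A self-folded triangle of an ideal triangulation consists of an \emph{enclosing loop}, a \emph{folded side} and an \emph{enclosed puncture}. Every arc other than a folded side can be flipped. We identify the vertex given by a flipped arc with the vertex given by the arc that replaces it.

A function $\epsilon:\punct\to\{\pm1\}$ assigns a tagged arc $\tg_\epsilon(k)$ to each arc $k$. In general, $\tg_\epsilon(k)$ is $k$, notched exactly at the punctures where $\epsilon=-1$. The exception is a loop $k$ cutting out a monogon with a single puncture $p$. In that case let $r$ be the arc inside the monogon that ends at $p$. Then $\tg_\epsilon(k)$ is $\tg_\epsilon(r)$ with the tag at $p$ changed.

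\begin{prop}[{\cite[Propositions 3.8, 7.10, Theorem 7.9 and Section 9.1]{FST}}]\label{prop:FST}\
\begin{enumerate}
\item Any two ideal triangulations are joined by flips of ideal triangulations.
\item For a tagged triangulation $\tau$ and $i\in\tau$, exactly one other tagged triangulation contains $\tau\setminus\{i\}$. It is called the flip of $\tau$ at $i$. Any two tagged triangulations are joined by such flips.
\item The map $\tg_\epsilon$ is injective and takes ideal triangulations to tagged ones. Each tagged triangulation is $\tg_\epsilon(T)$ for exactly one pair $(T,\epsilon)$ such that $\epsilon=1$ at all enclosed punctures of $T$.
\end{enumerate}
\end{prop}

One further fact is immediate from the definition of $\tg_\epsilon$:
\begin{equation}\label{eq:sign}
\parbox{0.82\textwidth}{changing the sign of $\epsilon$ at an enclosed puncture of $T$ exchanges the images of its enclosing loop and its folded side, and does not affect the other arcs of $T$.}
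\end{equation}

\subsection{Corners}

Fix an ideal triangulation $T$. Call a triangle \emph{proper} if it is not self-folded; its three sides are then distinct. Call an arc \emph{regular} if it is not a side of a self-folded triangle. A regular arc lies in two proper triangles, and an enclosing loop lies in one. For a side $s$ of a proper triangle, put
\[
V(s)=\begin{cases}
\{s\}&\text{if $s$ is a regular arc},\\
\{s,r\}&\text{if $s$ is an enclosing loop with folded side $r$},\\
\varnothing&\text{if $s$ is a boundary segment}.
\end{cases}
\]
Distinct sides have disjoint sets $V(s)$.

By a \emph{corner} we mean a corner of a proper triangle. We write it $a:s\to t$, where $s$ and $t$ are its sides and $t$ follows $s$ clockwise in the triangle. The quiver $\hQ(T)$ has vertex set $T$ and, for each corner $a:s\to t$, one arrow from each element of $V(s)$ to each element of $V(t)$. \emph{We denote the sum of these arrows by $a$ as well.} This sum is zero if $s$ or $t$ is a boundary segment.

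Given $a:s\to t$, let $f(a)$ be the corner of the same triangle that starts on $t$. Let $g(a)$ be the next corner around the marked point at which $a$ sits. Explicitly:
\begin{itemize}
\item if $t$ is regular, $g(a)$ is the corner that starts on $t$ in the other triangle containing $t$;
\item if $t$ is an enclosing loop, we pass over the self-folded triangle, so $g(a)=f(a)$;
\item if $t$ is a boundary segment, $g(a)$ is undefined.
\end{itemize}
The corners at a non-enclosed puncture $p$ form one cycle of $g$, of length $d_p\geq2$.

A 2-cycle of $\hQ(T)$ comes from corners $y:s\to t$ and $z:t\to s$ in different triangles. Then $s$ and $t$ are regular, $g(y)=z$ and $g(z)=y$. So the 2-cycles correspond to the punctures with $d_p=2$. No triangle has two corners at such punctures, since it would then share all its sides with one other triangle and $\Sigma$ would be closed. Thus $\hQ(T)$ is the unreduced signed adjacency quiver of \cite{L1,CL}. Deleting its 2-cycles gives the quiver $Q(T)$ of \cite{FST}.

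\section{The QP of a tagged triangulation and its mutations}\label{sec:QP}

Fix scalars $x_p\in K^\times$ for $p\in\punct$. For an ideal triangulation $T$, define $u,v\in R$ by their coefficients:
\[
\begin{array}{c|ccc}
&\text{regular arc}&\text{enclosing loop}&\text{folded side ending at the enclosed puncture }p\\ \hline
u&1&1&-x_p^{-1}\\
v&1&0&1
\end{array}
\]
Note that $u$ is invertible, so multiplying a corner by $u$ on either side only rescales its arrows.

\begin{defi}\label{def:QP}
The unreduced potential of $T$ is
\begin{equation}\label{eq:S}
\hS(T)=\sum_{\triangle}a\,u\,f(a)\,u\,f^2(a)\,u\;+\;\sum_{p}x_p\,a\,v\,g(a)\,v\cdots g^{d_p-1}(a)\,v .
\end{equation}
The first sum runs over the proper triangles, with $a$ any corner of $\triangle$. The second runs over the non-enclosed punctures, with $a$ any corner at $p$. Let $(Q(T),S(T))$ be the reduced part of $(\hQ(T),\hS(T))$. For a tagged triangulation $\tau$, take the pair $(T,\epsilon)$ of Proposition \ref{prop:FST}(3). Then $(Q(\tau),S(\tau))$ is $(Q(T),S(T))$ with its vertices renamed by $\tg_\epsilon$.
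\end{defi}

\begin{remark}\label{rem:def}
(1) This is the QP of \cite[Definition 4.1]{CL}. Indeed, expand the term of a triangle with no boundary side. We get the 3-cycle through its three sides. For each side that encloses a puncture $p$, we get $-x_p^{-1}$ times the 3-cycle in which that side is replaced by its folded side. If two sides enclose punctures $p$ and $q$, we also get $x_p^{-1}x_q^{-1}$ times the 3-cycle through both folded sides. Three such sides would make $\Sigma$ closed. These are the terms $\hS^\triangle$, $\hS^p$ and $\widehat U^\triangle$ of \cite{CL}. In the second sum, $v$ selects the cycle around $p$ that uses folded sides instead of enclosing loops, as prescribed there.

(2) The reduction is explicit. If $d_p=2$ and $y,z$ are the corners at $p$, the terms of $\hS(T)$ containing them are $x_pyz+yP+zP'$, where $P$ and $P'$ involve no arrow of a 2-cycle. Lemma \ref{lem:elim}, applied to all such $p$ at once, replaces these terms by $-x_p^{-1}PP'$. We take this usual finite representative as $S(T)$.
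\end{remark}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $(\Sigma,\mathbb M)$ have non-empty boundary, let $\tau$ be a tagged triangulation, and let $\sigma$ be its flip at any $i\in\tau$. Then $\mu_i(Q(\tau),S(\tau))\cong(Q(\sigma),S(\sigma))$.
\end{thm}

The proof has two steps. Lemma \ref{lem:flip} treats flips of ideal triangulations. Lemma \ref{lem:pop} shows that the two arcs of a self-folded triangle can be exchanged, which turns every tagged flip into an ideal one.

Both lemmas use the form of the potential near a self-folded triangle. Let $j$ be its enclosing loop, $r$ its folded side and $p$ its enclosed puncture. Let
\[
s\xrightarrow{\ a\ }j\xrightarrow{\ b\ }t\xrightarrow{\ c\ }s
\]
be the proper triangle containing $j$. Put $a_j=ae_j$, $a_r=ae_r$, $b_j=e_jb$ and $b_r=e_rb$. Since $g(a)=b$, the corners $a$ and $b$ enter the second sum of \eqref{eq:S} only through $avb=a_rb_r$. Hence
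\begin{equation}\label{eq:local}
\hS(T)=(a_jb_j-x_p^{-1}a_rb_r)\,u\,c\,u+F(a_rb_r,\,c),
\end{equation}
where $F$ collects all the other terms. Here and below, the arguments of $F$ show every way in which the corners under discussion occur in it.

\begin{lemma}\label{lem:flip}
If the ideal triangulation $T'$ is obtained from $T$ by replacing the arc $i$ with $i'$, then $\mu_i(Q(T),S(T))\cong(Q(T'),S(T'))$.
\end{lemma}

\begin{proof}
Neither $i$ nor $i'$ is a folded side. Since $\mu_i$ is an involution, we may exchange $T$ and $T'$. So we may assume that either $i$ and $i'$ are both regular, or $i$ is an enclosing loop. In each case we check that $i$ lies on no 2-cycle of $\hQ(T)$. By Theorem \ref{thm:DWZ}(2) it then suffices to show that $\widetilde\mu_i(\hQ(T),\hS(T))$ and $(\hQ(T'),\hS(T'))$ have the same reduced part.

\smallskip
\emph{Case 1: $i$ and $i'$ are regular.} Then $T$ and $T'$ have the same $u$ and $v$. Let the triangles containing $i$ be
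\[
s_k\xrightarrow{\ a_k\ }i\xrightarrow{\ b_k\ }t_k\xrightarrow{\ c_k\ }s_k\qquad(k=1,2).
\]
For all $k$ and $l$, the sides $s_k$ and $t_l$ are two of the three sides of a proper triangle of $T$ or $T'$. They are therefore distinct, so $i$ lies on no 2-cycle. As $g(a_1)=b_2$ and $g(a_2)=b_1$, we have
\[
\hS(T)=\sum_k a_kb_k\,u\,c_k\,u+F(a_1b_2,\,a_2b_1,\,c_1,\,c_2).
\]
The premutated potential is
\[
\sum_k[a_kb_k]\,u\,c_k\,u+\sum_{k,l}[a_kb_l]\,b_l^*a_k^*+F([a_1b_2],[a_2b_1],c_1,c_2).
\]
Rescale $a_1^*\mapsto a_1^*u$, $a_2^*\mapsto-a_2^*u$, $b_1^*\mapsto-ub_1^*$ and $b_2^*\mapsto ub_2^*$. The terms containing $[a_kb_k]$ become $[a_kb_k]\,u\,(c_k-b_k^*a_k^*)\,u$. Lemma \ref{lem:elim} removes the arrows of $[a_kb_k]$ and $c_k$, and leaves
\begin{equation}\label{eq:square}
[a_1b_2]\,u\,b_2^*a_1^*\,u+[a_2b_1]\,u\,b_1^*a_2^*\,u+F([a_1b_2],\,[a_2b_1],\,b_1^*a_1^*,\,b_2^*a_2^*).
\end{equation}
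The remaining quiver is $\hQ(T')$, the two new triangles being
\[
s_1\xrightarrow{[a_1b_2]}t_2\xrightarrow{\ b_2^*\ }i'\xrightarrow{\ a_1^*\ }s_1
\qquad\text{and}\qquad
s_2\xrightarrow{[a_2b_1]}t_1\xrightarrow{\ b_1^*\ }i'\xrightarrow{\ a_2^*\ }s_2 .
\]
Around the marked points, the flip merges the consecutive corners $a_1,b_2$ into $[a_1b_2]$, merges $a_2,b_1$ into $[a_2b_1]$, and splits each $c_k$ into $b_k^*,a_k^*$. So \eqref{eq:square} is exactly $\hS(T')$.

\smallskip
\emph{Case 2: $i=j$ is an enclosing loop.} We use the notation of \eqref{eq:local}. Since $s\neq t$, the vertex $j$ lies on no 2-cycle. The premutated potential is
\[
[a_jb_j]\,(u\,c\,u+b_j^*a_j^*)-x_p^{-1}a_rb_r\,u\,c\,u+F(a_rb_r,c).
\]
Rescale $a_j^*\mapsto a_j^*u$ and $b_j^*\mapsto-ub_j^*$. Lemma \ref{lem:elim} removes the arrows of $[a_jb_j]$ and $c$, and leaves
\begin{equation}\label{eq:digon}
-x_p^{-1}a_rb_r\,u\,b_j^*a_j^*\,u+F(a_rb_r,\,b_j^*a_j^*).
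\end{equation}
In $T'$ the arcs $r$ and $i'$ are regular and meet at $p$. We name the corners of the two new triangles as follows:
\[
s\xrightarrow{\ a_r\ }r\xrightarrow{\ y\ }i'\xrightarrow{\ a_j^*\ }s
\qquad\text{and}\qquad
r\xrightarrow{\ b_r\ }t\xrightarrow{\ b_j^*\ }i'\xrightarrow{\ z\ }r .
\]
The flip splits $c$ into $b_j^*,a_j^*$, and the corners at $p$ are $y$ and $z$. Thus
\[
\hS(T')=x_p\,y\,(z+x_p^{-1}a_j^*\,u\,a_r)+b_r\,u\,b_j^*\,z+F(a_rb_r,\,b_j^*a_j^*).
\]
Removing $y$ and $z$ by Lemma \ref{lem:elim} gives \eqref{eq:digon}, on the same quiver.
\end{proof}

These computations need no change when outer sides of the quadrilateral are enclosing loops or boundary segments, or when marked points coincide. All of that is contained in the corner sums and in $u$ and $F$.

\begin{lemma}\label{lem:pop}
Let $j$ and $r$ be the enclosing loop and the folded side of a self-folded triangle of $T$. Exchanging the names of the vertices $j$ and $r$ in $(Q(T),S(T))$ gives a right-equivalent QP.
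\end{lemma}

\begin{proof}
Use the notation of \eqref{eq:local}, and put $X=a_jb_j$ and $Y=a_rb_r$. The exchange of $j$ and $r$ lifts to an automorphism of $\hQ(T)$, whose effect on \eqref{eq:local} is to swap $X$ and $Y$. So it is enough to realize this swap by a right-equivalence. Let $m$ be the base point of $j$, where $a$ and $b$ sit, and let $q$ be the marked point where $c$ sits.

If $m$ is on the boundary, then $F$ does not involve $Y$. The rescaling $a_j\mapsto-x_p^{-1}a_j$, $a_r\mapsto-x_pa_r$ realizes the swap.

Suppose next that $m$ is a puncture and $q$ is on the boundary. Then $F$ does not involve $c$, and $Y$ occurs in it once, in the term of $m$. So
\[
\hS(T)=(X-x_p^{-1}Y)\,ucu+YG+F_0 .
\]
Here $G$ is a multiple of a path of positive length from $V(t)$ to $V(s)$, and neither $G$ nor $F_0$ involves $a$, $b$ or $c$. The substitution
\begin{equation}\label{eq:pop}
a_j\mapsto x_p^{-1}a_j,\qquad a_r\mapsto x_pa_r,\qquad c\mapsto-c+x_p\,u^{-1}Gu^{-1}
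\end{equation}
is therefore an automorphism. It takes $\hS(T)$ to
\[
(x_p^{-1}X-Y)(-ucu+x_pG)+x_pYG+F_0=(Y-x_p^{-1}X)\,ucu+XG+F_0,
\]
as required.

Finally, let $m$ be a puncture and $q$ arbitrary. Cut out the self-folded triangle. In the resulting surface, $j$ is a boundary component with the single marked point $m$. Choose an arc $k$ from $m$ to a marked point of the original boundary, and let $l$ be the arc that runs once along $j$ and then along $k$. Then $j$, $k$ and $l$ bound a triangle. Complete $k$ and $l$ to an ideal triangulation and put the self-folded triangle back. This gives an ideal triangulation $T'$ of $(\Sigma,\mathbb M)$ to which the previous paragraph applies. By Proposition \ref{prop:FST}(1) for the cut surface, $T$ is obtained from $T'$ by flipping arcs other than $j$ and $r$. By Lemma \ref{lem:flip}, its QP is obtained from that of $T'$ by mutations at vertices other than $j$ and $r$. Such mutations preserve right-equivalence and commute with exchanging the names $j$ and $r$. So the assertion passes from $T'$ to $T$.
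\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sign} and Lemma \ref{lem:pop}, for \emph{every} pair $(T,\epsilon)$ the QP of $\tg_\epsilon(T)$ is right-equivalent to the QP of $T$ with its vertices renamed by $\tg_\epsilon$.

Write $\tau=\tg_\epsilon(T)$ and $i=\tg_\epsilon(k)$ with $k\in T$. By \eqref{eq:sign} we can choose $\epsilon$ so that $k$ is not a folded side. Let $T'$ be the flip of $T$ at $k$. The tagged triangulation $\tg_\epsilon(T')$ contains $\tau\setminus\{i\}$. It does not contain $i$, because $\tg_\epsilon$ is injective. Hence $\tg_\epsilon(T')=\sigma$, and the theorem is Lemma \ref{lem:flip} with the vertices renamed by $\tg_\epsilon$.
\end{proof}

The first two parts of the next corollary are \cite[Theorem 4.4 and Corollary 4.9]{CL}.

\begin{coro}\label{cor:main}
Let $(\Sigma,\mathbb M)$ have non-empty boundary.
\begin{enumerate}
\item Any two tagged triangulations are joined by a sequence of flips, each of which induces the corresponding mutation of QPs up to right-equivalence.
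\item If $\sigma$ is the flip of $\tau$ at $i$, then $\mathcal P(\mu_i(Q(\tau),S(\tau)))$ and $\mathcal P(Q(\sigma),S(\sigma))$ are isomorphic.
\item Every $(Q(\tau),S(\tau))$ is non-degenerate, that is, no sequence of mutations produces a 2-cycle.
\end{enumerate}
\end{coro}

\begin{proof}
Combine Theorem \ref{thm:main} with Proposition \ref{prop:FST}(2) for (1), with Theorem \ref{thm:DWZ}(3) for (2), and with the absence of 2-cycles in the quivers $Q(\tau)$ for (3).
\end{proof}

\section{Admissibility}\label{sec:admissibility}

Together with Corollary \ref{cor:main}(3), the following theorem is the admissibility condition of \cite[Theorem 5.7]{CL}.

\begin{thm}\label{thm:admissible}
Let $\tau$ be a tagged triangulation of a surface with non-empty boundary. Then $J_0(S(\tau))$ contains all sufficiently long paths. Consequently the natural map
\[
\PQ{Q(\tau)}/J_0(S(\tau))\longrightarrow\mathcal P(Q(\tau),S(\tau))
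\]
is an isomorphism of finite-dimensional algebras.
\end{thm}

The second assertion follows from the first. Indeed, if $J_0(S(\tau))$ contains the paths of length $N$, then both algebras are the quotient of the path algebra truncated at length $N$ by the cyclic derivatives.

For the first assertion we may replace $\tau$ by an ideal triangulation $T$, since tags only rename vertices. We may also work with the unreduced QP. Indeed, the reduction in Remark \ref{rem:def}(2) is made by an automorphism $\varphi$ of the non-completed path algebra. The cyclic chain rule \cite[Lemma 3.9]{DWZ} puts each $\partial_\alpha(\varphi W)$ in the ideal generated by the elements $\varphi(\partial_\beta W)$. Applied to $\varphi$ and $\varphi^{-1}$, it gives $J_0(\varphi W)=\varphi(J_0(W))$. So we must show that the arrow ideal $\nn$ of
\[
\Lambda=\PQ{\hQ(T)}/J_0(\hS(T))
\]
is nilpotent.

The elements of $\Lambda$ that are annihilated on the right by some power of $\nn$ form a two-sided ideal. Let $B$ be the quotient by this ideal, and denote the image of $\nn$ by $\nn$ again. Our aim is to show that $B=0$. Since there are finitely many arrows,
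\begin{equation}\label{eq:torsion}
z\in B\ \text{ and }\ z\,\nn=0\qquad\Longrightarrow\qquad z=0 .
\end{equation}

Let $c$ be a corner at the marked point $m$. Summing the cyclic derivatives of \eqref{eq:S} over the arrows of $c$ gives the relation
\begin{equation}\label{eq:rel}
u\,f(c)\,u\,f^2(c)\,u=-\rho(c),\qquad
\rho(c)=\begin{cases}
x_m\,v\,g(c)\,v\cdots g^{d_m-1}(c)\,v&\text{if $m$ is a puncture},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
If $c$ has no arrows, then one of its sides is a boundary segment and both sides of the relation are zero.

\begin{lemma}\label{lem:corner}
If a corner $a$ satisfies $a\,u\,f(a)=0$ in $B$, then $a=0$ in $B$.
\end{lemma}

\begin{proof}
Let $a$ sit at $m$. Put $a_n=g^{n-1}(a)$ and $w_n=a_1\,v\,a_2\cdots v\,a_n$, as long as these are defined. First, some $w_n$ is zero. If $m$ is on the boundary, the last $a_n$ ends on a boundary segment and is zero. If $m$ is a puncture and $d=d_m$, multiply \eqref{eq:rel} for $c=a$ on the left by $a$. This gives $w_dv=0$, and hence
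\begin{equation}\label{eq:round}
w_nv=0\qquad\text{for all } n\geq d .
\end{equation}

Next we prove by induction that $w_n\,u\,f(a_n)=0$. For $n=1$ this is the hypothesis. For $n>1$, let $s$ be the side on which $a_n$ starts, and put $c=f^{-1}(a_n)$. By \eqref{eq:rel},
\[
w_n\,u\,f(a_n)=-w_{n-1}\,v\,u^{-1}\rho(c)\,u^{-1}.
\]
We may assume that $c$ sits at a puncture. If $s$ is regular, then $u=v=1$ at $s$, and $\rho(c)$ begins with $g(c)=f(a_{n-1})$. The product is then a right multiple of $w_{n-1}\,u\,f(a_{n-1})=0$. If $s$ is an enclosing loop, then $c=a_{n-1}$, and $vu^{-1}v$ is proportional to $v$ on $V(s)$. The product is then a scalar multiple of $w_{n+d-2}\,v\,u^{-1}$, which is zero by \eqref{eq:round}.

Finally, suppose that $a_{n+1}$ is defined, and let $t$ be the side on which $a_n$ ends. Every arrow leaving $V(t)$ belongs to $f(a_n)$ or to $g(a_n)$. If $t$ is an enclosing loop, these two corners coincide, and the restrictions of $u$ and $v$ to $V(t)$ span both of its idempotents. Whether $t$ is regular or not, we obtain
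\[
w_n\nn\subseteq w_n\,u\,f(a_n)B+w_n\,v\,g(a_n)B=w_{n+1}B .
\]
By \eqref{eq:torsion}, $w_{n+1}=0$ implies $w_n=0$. Descending to $n=1$ gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
Call a marked point that is not an enclosed puncture \emph{inactive} if $\rho(c)=0$ in $B$ for every corner $c$ at that point. Marked points on the boundary are inactive.

Suppose that a regular arc $i$ joins an inactive point $m$ to a puncture $p\neq m$. Two corners start on $i$: a corner $a$ at $p$ and a corner $b$ at $m$. They satisfy $g(f^{-1}(a))=b$ and $g(f^{-1}(b))=a$. In particular $f^{-1}(a)$ sits at $m$, so \eqref{eq:rel} gives $a\,u\,f(a)=0$, and Lemma \ref{lem:corner} gives $a=0$. Now $\rho(f^{-1}(b))$ begins with $a$ and so vanishes. In the same way we get $b\,u\,f(b)=0$ and $b=0$. Thus $e_i\nn=0$, and $e_i=0$ by \eqref{eq:torsion}. For every corner $c$ at $p$, the path $\rho(c)$ visits the vertex $i$, possibly as an endpoint. Hence $p$ is inactive.

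Every non-enclosed puncture is joined to the boundary by a chain of regular arcs, because the edges of $T$ form a connected graph in which enclosing loops are loops and folded sides lead to leaves. So all these punctures are inactive. By \eqref{eq:rel} and Lemma \ref{lem:corner}, every corner is then zero in $B$. Therefore $\nn=0$ in $B$, and \eqref{eq:torsion} gives $1=0$ in $B$. This means that $\nn$ is nilpotent in $\Lambda$.
\end{proof}

\end{document}
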